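\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title[A second-moment proof of the amenability criterion]{A second-moment proof of the amenability criterion for critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dougall and Sharp proved that a normal subgroup of a convex cocompact group has full critical exponent if and only if the quotient is amenable. We give a short elementary proof. Its main step is one application of the Cauchy--Schwarz inequality to a sum of shadows in the group. It uses no symbolic dynamics, boundary measures, ultralimits or ergodic theory. It applies to arbitrary subgroups and gives an explicit gap between the exponents.
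\end{abstract}

\maketitle

\section{Introduction}

Let a group $\Gamma$ act properly by isometries on a proper metric space $X$. Fix $o\in X$ and put $|g|=d(o,go)$ and $B_r=\{g\in\Gamma:|g|\le r\}$. The \emph{critical exponent} of a subgroup $H\le\Gamma$ is
\[
\delta(H)=\limsup_{r\to\infty}\frac1r\log\#(H\cap B_r)
=\inf\Big\{s>0:\sum_{\gamma\in H}e^{-s|\gamma|}<\infty\Big\}.
\]
It does not depend on $o$. We call $\Gamma$ \emph{non-elementary} if it is not virtually cyclic.

Suppose that $X$ is a pinched Hadamard manifold and that $\Gamma$ acts freely. Let $W$ be a relatively compact open subset of the unit tangent bundle of $X/H$ that meets the non-wandering set of the geodesic flow. Let $N_W(t)$ count the closed geodesics of length at most $t$, oriented and not necessarily prime, that have a tangent vector in $W$. Put
\[
h(X/H)=\limsup_{t\to\infty}\frac1t\log N_W(t).
\]
For trivial $H$ there are no closed geodesics, and we put $h(X)=0$. If $\Gamma$ is convex cocompact and $H=\Gamma$, then $W$ can be chosen so that every closed geodesic is counted.

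\begin{theorem}[Dougall--Sharp \cite{DS}]\label{A}
Let $\Gamma$ be a non-elementary convex cocompact group acting freely on a pinched Hadamard manifold $X$, and let $\Gamma_0$ be a normal subgroup. The following are equivalent:
\begin{enumerate}
\item[(i)] $\delta(\Gamma_0)=\delta(\Gamma)$;
\item[(ii)] $h(X/\Gamma_0)=h(X/\Gamma)$;
\item[(iii)] $\Gamma/\Gamma_0$ is amenable.
\end{enumerate}
\end{theorem}

Our proof of (i)$\Leftrightarrow$(iii) uses neither normality nor the Riemannian structure, so we present it in the following form.

\begin{theorem}\label{B}
Let a non-elementary group $\Gamma$ act properly by isometries, with quasi-convex orbits, on a proper geodesic Gromov hyperbolic space $X$. A subgroup $H\le\Gamma$ satisfies $\delta(H)=\delta(\Gamma)$ if and only if it is co-amenable in $\Gamma$.
\end{theorem}

\subsection*{Previous results}
The criterion is due to Grigorchuk \cite{Gr} and Cohen \cite{Co} for free groups, and to Brooks \cite{Br} for $X=\mathbb H^{n+1}$ and $\delta(\Gamma)>n/2$. Roblin \cite{Ro} proved (iii)$\Rightarrow$(i) for CAT($-1$) spaces. The equivalence (i)$\Leftrightarrow$(ii) follows from work of Paulin, Pollicott and Schapira \cite{PPS}. The difficult implication is (i)$\Rightarrow$(iii), and two methods for it are known.

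The first is symbolic. Dougall and Sharp code the geodesic flow by Markov sections and apply Stadlbauer's theorem on group extensions of Markov shifts \cite{St}. Coulon, Dal'Bo and Sambusetti \cite{CDS} treat arbitrary subgroups, for Cayley graphs and CAT($-1$) spaces, using another coding and twisted transfer operators.

The second, to our knowledge the simplest so far, is due to Coulon, Dougall, Schapira and Tapie \cite{CDST}. They take an ultralimit of twisted Poincar\'e series to construct an operator-valued measure on the boundary. They prove a shadow lemma for this measure and deduce that it is absolutely continuous with respect to the Patterson--Sullivan measure. Ergodicity of the Bowen--Margulis current then shows that its Radon--Nikodym derivative is constant. Their theorem contains Theorem~\ref{B}. It also covers strongly positively recurrent actions, which we do not treat. Boucher \cite{Bo} extends the criterion to positive cyclic representations of hyperbolic groups, again by a construction of Patterson--Sullivan type.

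\subsection*{What is new}
The new contribution is the proof of the difficult implication. We keep the twisted Poincar\'e series $T_s$ of \cite{CDST} and replace all the subsequent steps by two direct estimates.
\begin{itemize}
\item If $H$ is not co-amenable, then $\|T_s\|$ stays bounded as $s\downarrow\delta(\Gamma)$. This is Proposition~\ref{bounded}, the main point, and it follows from the Cauchy--Schwarz inequality.
\item Such a bound forces $\delta(H)<\delta(\Gamma)$. This is Proposition~\ref{open}, and it follows from the binomial theorem.
\end{itemize}
The only inputs are Kesten's criterion and textbook hyperbolic geometry. The resulting gap \eqref{gap} is explicit, whereas the gaps in \cite{CDS,CDST} are obtained by ultralimits.

For completeness, Sections~\ref{easy} and~\ref{closed} give short proofs of the other implications. They follow known lines.

\section{Preliminaries}

Let $\Gamma$, $X$ and $H$ be as in Theorem~\ref{B}, and put $\delta=\delta(\Gamma)$. The groups in Theorem~\ref{A} are included, since they act cocompactly on the convex hull of their limit set.

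\subsection*{Geometry}
We use the following standard facts \cite{GH}. The group $\Gamma$ is a non-elementary hyperbolic group, quasi-isometrically embedded in $X$ by the orbit map. In particular $0<\delta<\infty$, and $\Gamma$ fixes no point of the compact space $\overline X=X\cup\partial X$.

Write $(x|y)=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ for the Gromov product. For $p,q\in\Gamma$ we abbreviate $(po|qo)$ to $(p|q)$, so that
\[
|p^{-1}q|=|p|+|q|-2(p|q).
\]
Fix $D>0$ large enough that the following hold.
\begin{enumerate}
\item[(G1)] $(x|z)\ge\min\{(x|y),(y|z)\}-D$ for all $x,y,z\in X$.
\item[(G2)] For $g\in\Gamma$, every point of a geodesic $[o,go]$ is within $D$ of $\Gamma o$.
\item[(G3)] For all $p,y\in\Gamma$ there is $f\in B_D$ with $(p|pfy)\ge|p|-D$.
\end{enumerate}
Here (G1) is hyperbolicity and (G2) is quasi-convexity. Property (G3) is also well known, and is proved as follows. For each $(\xi,\zeta)\in\overline X^2$ there is $f\in\Gamma$ with $f\zeta\ne\xi$, because $\Gamma$ has no fixed point. Then $(x|fx')$ is bounded for $(x,x')\in X^2$ near $(\xi,\zeta)$. By compactness, finitely many elements $f$ and one bound serve for all of $X^2$. So for $D$ large we can always choose $f\in B_D$ with $(p^{-1}|fy)\le D$. Finally, $(p|pfy)=|p|-(p^{-1}|fy)$.

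\subsection*{Operators}
Let $\pi$ be the orthogonal representation of $\Gamma$ on the real Hilbert space $\ell^2(H\backslash\Gamma)$ given by $(\pi(g)u)(Hx)=u(Hxg)$. For $\nu\in\ell^1(\Gamma)$ put $\pi(\nu)=\sum_g\nu(g)\pi(g)$. We use co-amenability in its spectral form: $H$ is \emph{co-amenable} if
\[
\|\pi(\nu)\|=1\quad\text{for every finitely supported symmetric probability measure $\nu$ on $\Gamma$.}
\]
For normal $H$, Kesten's criterion \cite{Ke} says that this holds if and only if $\Gamma/H$ is amenable. For general $H$ it is equivalent to the existence of an invariant mean on $H\backslash\Gamma$; see \cite{Ey}.

For $s>0$ write $w(g)=w_s(g)=e^{-s|g|}$. For $s>\delta$ put
\[
P(s)=\sum_{g\in\Gamma}w(g),\qquad T_s=\pi(w)=\sum_{g\in\Gamma}e^{-s|g|}\pi(g).
\]
The operator $T_s$ is self-adjoint and has non-negative matrix entries. Hence
\begin{equation}\label{norm}
\|T_s\|=\sup\{\langle T_su,u\rangle: u\ge0,\ \|u\|=1\}\le P(s)<\infty .
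\end{equation}

\section{Equal exponents imply co-amenability}

Here is the idea. Attach to each $x\in H$ the shadow of $xa$, where $a$ is a long random step. If the shadow attached to a much longer $y\in H$ meets it, then the geodesic to $y$ returns to $H$ after taking the random step. In the non-amenable case this is unlikely. So the shadows are nearly disjoint, and there cannot be too many of them. The proof replaces the indicator function of $H$ by a general non-negative matrix coefficient.

\begin{proposition}\label{bounded}
Put $C=e^{7(\delta+1)D}\,\#B_D$. Suppose that $\nu$ is a probability measure on $B_k$ with $\|\pi(\nu)\|\le 1/(4C)$, and put $K=Ce^{(\delta+1)k}\,\#B_{3k+6D}$. Then
\[
\|T_s\|\le4K\qquad\text{for all }s\in(\delta,\delta+1].
\]
\end{proposition}

\begin{proof}
Fix $s$. Give $\Gamma$ the probability measure $m=w/P(s)$, with expectation $\E$.

\smallskip
\emph{Step 1: shadows.} For $p\in\Gamma$ let
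\[
O(p)=\{g\in\Gamma:(p|g)\ge|p|-D\}.
\]
By (G3) there is a map $y\mapsto pf_yy$ from $\Gamma$ to $O(p)$, with $f_y\in B_D$. It is at most $\#B_D$-to-one, and $w(pf_yy)\ge e^{-sD}w(p)w(y)$. Summing over $y$ gives
\[
m(O(p))\ge w(p)/c,\qquad\text{where } c=e^{sD}\,\#B_D .
\]
Thus $\psi_p=\one_{O(p)}/m(O(p))$ satisfies $\E\psi_p=1$ and $0\le\psi_p\le c\,e^{s|p|}$.

\smallskip
\emph{Step 2: overlaps.} Let $x,y\in\Gamma$ with $|x|\le|y|$, let $a,b\in B_k$, and write $y=xaz$. We claim that
\begin{equation}\label{overlap}
w(y)\,\E[\psi_{xa}\psi_{yb}]\le C\,w(z)+Ce^{sk}\,\one_{B_{3k+6D}}(z).
\end{equation}
Put $p=xa$. By Step 1 the left side is at most $c\,e^{s(|p|-|y|)}$. It vanishes unless some $g$ lies in $O(p)\cap O(yb)$. For such $g$,
\[
(p|g)\ge|p|-D,\qquad (g|yb)\ge|y|-k-D,\qquad (yb|y)\ge|y|-k .
\]
Applying (G1) twice gives $(p|y)\ge\min\{|p|,|y|-k\}-3D$. Now use $|z|=|p|+|y|-2(p|y)$.
\begin{itemize}
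\item If $|p|\le|y|-k$, then $|z|\le|y|-|p|+6D$. So $c\,e^{s(|p|-|y|)}\le c\,e^{6sD}w(z)\le Cw(z)$.
\item Otherwise $|z|\le|p|-|y|+2k+6D$. Since $|p|\le|x|+k\le|y|+k$, we get $|z|\le3k+6D$ and $c\,e^{s(|p|-|y|)}\le Ce^{sk}$.
\end{itemize}
This proves \eqref{overlap}.

\smallskip
\emph{Step 3: Cauchy--Schwarz.} Let $u\ge0$ be a unit vector, and put $\varphi(g)=\langle\pi(g)u,u\rangle\in[0,1]$. Define
\[
F=\sum_{x,a}w(x)\varphi(x)\nu(a)\,\psi_{xa},\qquad
\Phi=\E F=\sum_xw(x)\varphi(x)=\langle T_su,u\rangle>0 .
\]
Expand $F^2$, use symmetry to restrict to $|x|\le|y|$, and apply \eqref{overlap}. All terms are non-negative, and we obtain
\begin{align*}
\Phi^2\le\E[F^2]
&\le2\sum_xw(x)\varphi(x)\sum_{a,b}\nu(a)\nu(b)\sum_{y:\,|y|\ge|x|}\varphi(y)\,w(y)\,\E[\psi_{xa}\psi_{yb}]\\
&\le2\sum_xw(x)\varphi(x)\Big(C\sum_{a,z}\nu(a)w(z)\varphi(xaz)+K\Big).
\end{align*}
The inner sum is a matrix coefficient:
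\[
\sum_{a,z}\nu(a)w(z)\varphi(xaz)=\langle\pi(x)\pi(\nu)T_su,u\rangle\le\frac{\|T_s\|}{4C}.
\]
Dividing by $\Phi$ gives $\langle T_su,u\rangle\le\frac12\|T_s\|+2K$. By \eqref{norm}, $\|T_s\|\le\frac12\|T_s\|+2K$. Since $\|T_s\|$ is finite, $\|T_s\|\le4K$.
\end{proof}

Step 1 is Sullivan's shadow lemma \cite{Su} before passing to the limit, and second-moment estimates for shadows are familiar from Borel--Cantelli arguments. The new device is the random step $a$. It puts the small factor $\|\pi(\nu)\|$ in front of the main term, while the constant $C$ in that term does not depend on $\nu$.

The next proposition says that boundedness of $T_s$ gives convergence a definite distance below $s$. A similar principle is used by Hutchcroft in percolation \cite{Hu}.

\begin{proposition}\label{open}
Let $s>\delta$ and $\|T_s\|\le M$. Put $\eta=\frac1{3D}\log\big(1+\frac{e^{-2sD}}{2M}\big)$. Then
\[
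\sum_{\gamma\in H}e^{-(s-\eta)|\gamma|}<\infty .
\]
\end{proposition}

\begin{proof}
Let $g\in\Gamma$ and $L=\lfloor|g|/(3D)\rfloor$. For $1\le i\le L$, use (G2) to choose $x_i\in\Gamma$ with $x_io$ within $D$ of the point of $[o,go]$ at distance $3Di$ from $o$. The $x_i$ are distinct. So the $\binom Ln$ choices of $i_1<\dots<i_n$ give distinct factorizations
\[
g=x_{i_1}\cdot(x_{i_1}^{-1}x_{i_2})\cdots(x_{i_n}^{-1}g)
\]
into $n+1$ factors, of total length at most $|g|+2Dn$. Hence the convolution powers of $w$ satisfy
\[
w^{*(n+1)}(g)\ge\binom Ln e^{-2sDn}w(g)\qquad(n\ge0).
\]
By the binomial theorem,
\[
\sum_{n\ge0}\frac{w^{*(n+1)}(g)}{(2M)^n}\ge\Big(1+\frac{e^{-2sD}}{2M}\Big)^Lw(g)\ge e^{-3D\eta}\,e^{-(s-\eta)|g|}.
\]
Now sum over $g\in H$. If $u_0\in\ell^2(H\backslash\Gamma)$ is the unit vector at the coset $H$, then
\[
\sum_{g\in H}w^{*(n+1)}(g)=\langle T_s^{n+1}u_0,u_0\rangle\le M^{n+1}.
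\]
So the left side sums to at most $2M$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{B}]
Suppose that $H$ is not co-amenable. Then $\|\pi(\nu_0)\|<1$ for some finitely supported probability measure $\nu_0$. A convolution power $\nu$ of $\nu_0$ satisfies the hypothesis of Proposition~\ref{bounded} for some $k$. Apply Proposition~\ref{open} with $M=4K$ and let $s\downarrow\delta$. This gives
\begin{equation}\label{gap}
\delta(H)\le\max\Big\{0,\ \delta-\frac1{3D}\log\Big(1+\frac{e^{-2\delta D}}{8K}\Big)\Big\},
\end{equation}
so $\delta(H)<\delta$.
\end{proof}

\section{Co-amenability implies equal exponents}\label{easy}

This direction is a compressed form of the random walk argument of Roblin--Tapie \cite{RT} and \cite[Appendix~B]{CDS}.

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{B}]
Let $H$ be co-amenable, fix $s>\max\{\delta(H),\delta/2\}$, and let $w=w_s$. We first show that for all $x\in\Gamma$ and $r\ge0$,
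\begin{equation}\label{super}
\sum_{g\in B_r}w(xg)\le\lambda_r\,w(x),\qquad\text{where }\lambda_r=(r+1)\,e^{s(r+6D+2)}P(2s).
\end{equation}
For each integer $0\le j\le|x|$, let $q_j$ be the point of $[o,x^{-1}o]$ at distance $j$ from $o$. By (G2), choose $p_j\in\Gamma$ with $d(p_jo,q_j)\le D$. Given $g\in B_r$, put $j=\lfloor(x^{-1}|g)\rfloor\le\min\{|x|,r\}$ and write $g=p_jz$. Since $(q_j|x^{-1}o)=j$, property (G1) gives $(q_j|go)\ge j-D$. Thus $|z|\le|g|-j+3D$, and
\[
|xg|\ge|x|+|g|-2j-2\ge|x|-r+2|z|-6D-2 .
\]
The pair $(j,z)$ determines $g$, so summing over $j$ and $z$ proves \eqref{super}.

Since $s>\delta(H)$, the function $v(Hx)=\sum_{\gamma\in H}w(\gamma x)$ on $H\backslash\Gamma$ is finite and positive. The matrix $A=\pi(\one_{B_r})$ is symmetric and non-negative, and \eqref{super} gives $Av\le\lambda_rv$ pointwise. Hence $\|A\|\le\lambda_r$ by Schur's test: summing over cosets $\alpha,\beta$,
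\[
|\langle Au,u\rangle|\le\frac12\sum_{\alpha,\beta}A_{\alpha\beta}\Big(u_\alpha^2\frac{v_\beta}{v_\alpha}+u_\beta^2\frac{v_\alpha}{v_\beta}\Big)\le\lambda_r\|u\|^2 .
\]
Co-amenability gives $\|A\|=\#B_r$. So $\#B_r\le\lambda_r$ for all $r$, and therefore $\delta\le s$. It follows that $\delta\le\max\{\delta(H),\delta/2\}$. Since $\delta>0$, we conclude that $\delta(H)=\delta$.
\end{proof}

\section{Closed geodesics}\label{closed}

Theorem~\ref{B} gives (i)$\Leftrightarrow$(iii) in Theorem~\ref{A}. The equivalence (i)$\Leftrightarrow$(ii) follows by applying the next proposition to $H=\Gamma_0$ and to $H=\Gamma$. It is a special case of a result of \cite{PPS}, which \cite{DS} quotes. We prove it by the usual closing argument.

\begin{proposition}
Let $\Gamma$ and $X$ be as in Theorem~\ref{A}, and let $H$ be normal in $\Gamma$. Then $h(X/H)=\delta(H)$, for every choice of $W$.
\end{proposition}

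\begin{proof}
For trivial $H$ both sides are $0$, so assume $H\ne\{1\}$. We use the following standard facts \cite{Eb,GH}.
\begin{itemize}
\item Each $g\in\Gamma\setminus\{1\}$ translates an axis $A_g$, oriented from $g^-\in\partial X$ to $g^+\in\partial X$, by a length $\ell(g)>0$. Closed geodesics of $X/H$ correspond to non-trivial conjugacy classes of $H$.
\item Being infinite and normal, $H$ has the same limit set $\Lambda$ as $\Gamma$. So $H$ is non-elementary, and every $H$-orbit in $\Lambda$ is dense in $\Lambda$.
\item A non-wandering vector of $X/H$ lifts to a vector tangent to a geodesic with both endpoints in $\Lambda$. Geodesics depend continuously on their endpoints.
\end{itemize}

Let $\widetilde W$ be the set of unit vectors of $X$ that project into $W$ and are based at distance less than $R$ from $o$. Take $R$ so large that $\widetilde W$ projects onto $W$. Call $g\in H\setminus\{1\}$ \emph{good} if the oriented axis $A_g$ has a tangent vector in $\widetilde W$. Then $N_W(t)$ is the number of conjugacy classes of $H$ that contain a good element with $\ell(g)\le t$. A good element satisfies $\ell(g)\le|g|\le\ell(g)+2R$. Hence $N_W(t)\le\#(H\cap B_{t+2R})$, and $h(X/H)\le\delta(H)$. The reverse inequality follows from two claims.

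\smallskip
\emph{Claim 1. If $\ell(g)\le t$, then at most $(t+1)\,\#B_{2R+1}$ conjugates of $g$ are good.}

If $\gamma^{-1}g\gamma$ is good, then $\gamma o$ is within $R$ of $A_g$. Replacing $\gamma$ by some $g^j\gamma$, we may assume that $\gamma o$ is within $R$ of a fixed segment of $A_g$ of length $t$. This segment is covered by at most $t+1$ unit segments, and at most $\#B_{2R+1}$ orbit points lie within $R$ of each.

\smallskip
\emph{Claim 2. There is $n$ such that, for each $\gamma\in H\setminus B_n$, some $a\gamma b^{-1}$ with $a,b\in H\cap B_n$ is good.}

Since $W$ meets the non-wandering set, there are disjoint open sets $U^-,U^+\subset\partial X$, both meeting $\Lambda$, such that every geodesic from $U^-$ to $U^+$ has a tangent vector in $\widetilde W$. Suppose that the claim fails for each $n$, with counterexample $\gamma_n$. Along a subsequence, $\gamma_no\to\xi\in\Lambda$ and $\gamma_n^{-1}o\to\zeta\in\Lambda$. Choose $a,b\in H$ with $a\xi\in U^+$ and $b\zeta\in U^-$, and put $g_n=a\gamma_nb^{-1}$. Then $g_no\to a\xi$ and $g_n^{-1}o\to b\zeta$.

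For any $g\ne1$, as $q\to g^+$ along $A_g$ we have
\[
2(go|q)=|g|+d(o,q)-d(o,g^{-1}q)\longrightarrow|g|+\ell(g).
\]
So $(g_no|g_n^+)\to\infty$, and hence $g_n^+\to a\xi$. Likewise $g_n^-\to b\zeta$. For large $n$, then, $g_n$ is good and $a,b\in B_n$. This is a contradiction.

\smallskip
The two claims give
\[
\#(H\cap B_t)\le\#B_n+(\#B_n)^2\,(t+2n+1)\,\#B_{2R+1}\;N_W(t+2n).
\]
Hence $\delta(H)\le h(X/H)$. This proves the proposition and completes the proof of Theorem~\ref{A}.
\end{proof}

\end{document}
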